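\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\bad}{\mathrm{bad}\,p}

\title{The coefficients of Poincar\'e square series by direct summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams found the Fourier coefficients of the Poincar\'e square series $Q_{k,m,\beta}$ of weight $k\ge 5/2$ by means of vector-valued Jacobi Eisenstein series and, in low weight, their analytic continuation. We prove his formula by adding up the Fourier expansions of ordinary Poincar\'e series. The tools are quadratic Gauss sums and the Dirichlet kernel. The argument also shows that the defining series converges, and it produces the correction term in weight $5/2$ as the limit of a Riemann sum.
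\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an even lattice of signature $(b^+,b^-)$, with quadratic form $q$ and bilinear form $\langle-,-\rangle$, and write $\ee(x)=e^{2\pi ix}$. The \textbf{Weil representation} $\rho$ of $Mp_2(\Z)$ acts on the space with orthonormal basis $\fe_\gamma$, $\gamma\in\Lambda'/\Lambda$. The two standard generators send $\fe_\gamma$ to
$$\ee(q(\gamma))\,\fe_\gamma\qquad\text{and}\qquad \frac{\ee((b^--b^+)/8)}{\sqrt{|\Lambda'/\Lambda|}}\sum_{\beta}\ee(-\langle\gamma,\beta\rangle)\,\fe_\beta .$$
From the Poincar\'e series $P_{k,m,\beta}$ for the dual representation $\rho^*$, Williams \cite{W1} formed the \textbf{Poincar\'e square series}
$$Q_{k,m,\beta}=\sum_{\lambda\in\Z}P_{k,\lambda^2m,\lambda\beta}.$$
His main theorem \cite[Section 8]{W1} writes each Fourier coefficient of $Q_{k,m,\beta}$, for $k\ge5/2$, as a finite sum involving Dirichlet $L$-values and finitely many local factors. An extra term appears when $k=5/2$.

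The proof in \cite{W1} sets up Jacobi forms for a combination of the Weil and Schr\"odinger representations, computes their Eisenstein series with the help of Igusa zeta functions, and restricts to $z=0$. This settles $k>3$. The weights $3$ and $5/2$ need Hecke's trick. In weight $5/2$ the resulting series is not holomorphic in general; it is repaired with the derivative of a theta function and then identified through Petersson products. The shortest route we know in the literature is the later one of \cite{W3}. There a theta decomposition reduces the Jacobi Eisenstein series to an Eisenstein series of weight $k-1/2$ for a larger lattice, whose coefficients are given by the theorem of Bruinier and Kuss \cite{BK}. That reduction still leaves the identification with $Q_{k,m,\beta}$ to be made in the two lowest weights.

Here we compute the partial sums over $|\lambda|<X$ and let $X\to\infty$. Their $n$-th coefficients are built from partial sums of the Fourier series of the periodized function $\max(4mn-t^2,0)^{k-3/2}$. For $k\ge3$ the limit is one application of dominated convergence. For $k=5/2$ this function has corners at $t=\pm\sqrt{4mn}$, and they contribute a Riemann sum whose limit is the extra term. The theorem is stated in section 7. Its proof uses no Jacobi forms, nonholomorphic series or Petersson products, and does not rely on the calculations of \cite{BK} or \cite{CKW}. It also proves that $Q_{k,m,\beta}$ converges, which \cite{W1} deduces from a deep bound for the coefficients of cusp forms.

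Several ingredients have earlier sources. Summing the Petersson or Kuznetsov formula over squares by Poisson summation is an idea used by Sarnak \cite{Sa} and Venkatesh \cite{Ve}, and recently by Deng and Wu \cite{DW}. Balkanova and Frolenkov \cite{BF} obtained a version of Zagier's formula \cite{Za} for scalar-valued forms in a similar way, using the Lerch zeta function. The identity \eqref{dft} for Kloosterman sums rests on a substitution that occurs in \cite{EZ,BK,W1}. It appears in the scalar case in \cite{BF}, and for the Weil representation within the proof by Andersen, Anderson and Woodall \cite{AAW} of a generalization of Kohnen's identity. What we add is the passage to the limit in sections 5 and 6.

\tableofcontents

\section{Notation}

We take $\Lambda=\Z^e$ with Gram matrix $S$, so that $|\Lambda'/\Lambda|=|\det S|$. As in \cite{W1}, the weight satisfies
$$k\ge5/2,\qquad 2k+b^+-b^-\equiv0\pmod 4 .$$
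In particular $e\equiv 2k \pmod 2$. We put $s=k-3/2\ge1$. Fix $\beta,\gamma\in\Lambda'$, of orders $d_\beta,d_\gamma$ modulo $\Lambda$, and fix $m\in\Z-q(\beta)$ and $n\in\Z-q(\gamma)$ with $m>0$. The letter $r$ always denotes an element of $\Z-\langle\beta,\gamma\rangle$, and $X$ a positive element of $\Z+\frac12$. Implied constants depend only on $\Lambda,k,m,\beta,n,\gamma$. We write $u_+=\max(u,0)$, and $d\,(c)^*$ means that $d$ runs through $(\Z/c\Z)^\times$.

We need three standard facts about $\rho$, all found in \cite[Chapter 1]{Br}. First, the space $M_k(\rho^*)$ of modular forms is finite-dimensional. Second, the \textbf{Poincar\'e series}
$$P_{k,m,\beta}(\tau)=\frac12\sum_{\gcd(c,d)=1}(c\tau+d)^{-k}\,\ee(m\,M\tau)\,\rho^*(M)^{-1}\fe_\beta$$
converges absolutely and locally uniformly to an element of $M_k(\rho^*)$, as does the Eisenstein series $P_{k,0,0}$. Here $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is any element of $Mp_2(\Z)$ with bottom row $(c,d)$. By the congruence on $k$, changing the sign of $(c,d)$ in a term has the same effect as changing the sign of $\beta$. Third, for $c>0$ and the principal branch of $\sqrt{c\tau+d}$, Shintani's formula \cite{Sh} gives the $\fe_\gamma$-component of $\rho^*(M)^{-1}\fe_\beta=\rho(M)^T\fe_\beta$ as
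\begin{equation}\label{shintani}
\frac{\ee((b^--b^+)/8)}{c^{e/2}\sqrt{|\det S|}}\sum_{v\in\Lambda/c\Lambda}\ee\Big(\frac{a\,q(v+\beta)-\langle v+\beta,\gamma\rangle+d\,q(\gamma)}{c}\Big).
\end{equation}

The coefficient formula is expressed through the constant
$$C=\frac{(-1)^{(2k+b^+-b^-)/4}\,\pi^{k-1/2}}{2^{k-2}\,m^{k-1}\,\Gamma(k-1/2)\sqrt{|\det S|}}$$
and the following polynomial in $x=(v,\lambda)\in\Z^{e+1}$:
\begin{equation}\label{poly}
\begin{aligned}
f_r(x)&=q(v+\lambda\beta-\gamma)+m\lambda^2-r\lambda+n\\
&=\big[q(v+\lambda\beta)+m\lambda^2\big]-\big[\langle v+\lambda\beta,\gamma\rangle+r\lambda\big]+\big[q(\gamma)+n\big].
\end{aligned}
\end{equation}
The brackets are homogeneous of degrees $2,1,0$ and have integer coefficients. Let $\mathbf N(c)$ be the number of zeros of $f_r$ in $(\Z/c\Z)^{e+1}$, and let $L_p(z)=\sum_{\nu\ge0}\mathbf N(p^\nu)p^{-\nu z}$.

Given $r$, a prime is \textbf{bad} if it divides $2d_\beta^2m\det S$, or if $r^2\ne4mn$ and it divides the integer $d_\beta^2d_\gamma^2(4mn-r^2)$. The other primes are \textbf{good}. For odd and even $e$ respectively, set
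$$D=(-1)^{(e+1)/2}\,2d_\beta^2m\det S\prod_{\bad}p^2,\qquad
\mathcal D=(-1)^{e/2+1}d_\beta^2d_\gamma^2(4mn-r^2)\det S\prod_{\bad}p^2 .$$
We use $\mathcal D$ only when $r^2\ne4mn$. Both numbers are multiples of $4$ whose prime divisors are exactly the bad primes. Their Kronecker symbols are therefore Dirichlet characters, and we denote the associated $L$-series by $L_D$ and $L_{\mathcal D}$.

\section{Partial sums of the Poincar\'e square series}

Define
$$g(t)=(4mn-t^2)_+^{\,s},\qquad \hat g(\xi)=\int_\R g(t)\ee(-\xi t)\,dt,\qquad
w_{c,X}(t)=\frac1c\sum_{|\lambda|<X}\hat g(\lambda/c)\,\ee(\lambda t/c),$$
and the exponential sums
$$A_r(c)=c^{-(e+3)/2}\sum_{d\,(c)^*}\ \sum_{x\in(\Z/c\Z)^{e+1}}\ee\big(d f_r(x)/c\big),$$
which depend only on $r$ modulo $c$. The first lemma is a form of Poisson's integral for the Bessel function.

\begin{lem}\label{integral}
For every real $\xi$,
$$\int_{\R+i}(\tau/i)^{-k}\,\ee(-m\xi^2/\tau-n\tau)\,d\tau=\frac{\pi^{k-1/2}}{2^{k-2}m^{k-1}\Gamma(k-1/2)}\,\hat g(\xi).$$
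\end{lem}

\begin{proof}
The Gaussian integral, and Fourier inversion applied to Euler's integral for $\Gamma(s+1)$, give
$$\ee(-m\xi^2/\tau)=\frac{(\tau/i)^{1/2}}{\sqrt{2m}}\int_\R\ee\Big(\frac{t^2\tau}{4m}-\xi t\Big)dt,\qquad
\int_{\R+i}(\tau/i)^{-s-1}\ee(-u\tau)\,d\tau=\frac{(2\pi)^{s+1}u_+^s}{\Gamma(s+1)}.$$
Insert the first formula. The double integral converges absolutely, so we may integrate over $\tau$ by the second formula, with $u=(4mn-t^2)/4m$.
\end{proof}

\begin{prop}\label{partial}
The coefficient of $\ee(n\tau)\fe_\gamma$ in $\sum_{|\lambda|<X}P_{k,\lambda^2m,\lambda\beta}$ is $\delta_X+C\,\Sigma_X$. Here $\delta_X$ counts the integers $|\lambda|<X$ with $m\lambda^2=n$ and $\lambda\beta\equiv\gamma \bmod \Lambda$, and
$$\Sigma_X=\sum_{c\ge1}c^{-s}\,W_X(c),\qquad W_X(c)=\sum_{-c/2<r\le c/2}A_r(c)\,w_{c,X}(r).$$
\end{prop}

\begin{proof}
The range of $\lambda$ is symmetric, so we may drop the factor $\frac12$ and keep only the pair $(c,d)=(0,1)$, which gives $\delta_X$, and the pairs with $c>0$. Integrate the $\fe_\gamma$-component of the latter terms against $\ee(-n\tau)$ from $i$ to $1+i$. Summing over $d$ in one class modulo $c$ extends the path to $\R+i$. Now write $M\tau=\frac ac-\frac1{c(c\tau+d)}$, replace $\tau$ by $\tau-d/c$, and note that $\tau^{-k}=\ee(-k/4)(\tau/i)^{-k}$. By \eqref{shintani} and Lemma \ref{integral}, the result is
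\begin{equation}\label{petersson}
C\sum_{c\ge1}c^{-k-e/2}\sum_{|\lambda|<X}K_c(\lambda)\,\hat g(\lambda/c),
\end{equation}
where, with $ad\equiv1\bmod c$,
$$K_c(\lambda)=\sum_{d\,(c)^*}\sum_{v\in\Lambda/c\Lambda}\ee\Big(\frac{a[q(v+\lambda\beta)+m\lambda^2]-\langle v+\lambda\beta,\gamma\rangle+d[q(\gamma)+n]}{c}\Big).$$
In $K_c(\lambda)\ee(-r\lambda/c)$ the three brackets of \eqref{poly} occur with the multipliers $a,-1,d$. This product therefore has period $c$ in $\lambda$. When we sum it over a period, the substitution $x\mapsto dx$ turns the numerator into $df_r(x)$ modulo $c$. Hence
\begin{equation}\label{dft}
\sum_{\lambda\bmod c}K_c(\lambda)\,\ee(-r\lambda/c)=c^{(e+3)/2}A_r(c).
\end{equation}
Finite Fourier inversion gives $K_c(\lambda)=c^{(e+1)/2}\sum_{-c/2<r\le c/2}A_r(c)\ee(r\lambda/c)$. Insert this in \eqref{petersson}.
\end{proof}

\section{Evaluation of $A_r(c)$}

\begin{lem}\label{allprimes}
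The function $A_r(c)$ is multiplicative in $c$, and $|A_r(c)|\le|2m\det S|^{1/2}$. For every prime $p$,
$$\ell_p:=\sum_{\nu\ge0}A_r(p^\nu)p^{-\nu s}=(1-p^{1+e/2-k})\,L_p(k+e/2-1).$$
As in \cite{W1}, the right side means the value at $z=k+e/2-1$ of the continuation of $(1-p^{e-z})L_p(z)$.
\end{lem}

\begin{proof}
Multiplicativity follows from the Chinese remainder theorem on writing $d/c_1c_2=d_1/c_1+d_2/c_2$. The Hessian $H$ of $f_r$ is an integer matrix of determinant $2m\det S$. Expanding the square in terms of $f_r(x+h)-f_r(x)$ and summing over $x$ first, we find for $\gcd(d,c)=1$ that
$$\Big|\sum_x\ee(df_r(x)/c)\Big|^2\le c^{e+1}\,\#\{h\bmod c:\ Hh\equiv0\bmod c\}\le c^{e+1}|\det H|.$$
This proves the bound. For $c=p^\nu>1$, summing over all $d \bmod c$ and removing the multiples of $p$ gives
$$p^{\nu(e+1)/2}A_r(p^\nu)=\mathbf N(p^\nu)-p^e\,\mathbf N(p^{\nu-1}).$$
Thus $(1-p^{e-z})L_p(z)=\sum_\nu A_r(p^\nu)p^{-\nu(z-(e+1)/2)}$. The last series converges for $\mathrm{Re}\,z>(e+1)/2$, and we set $z=k+e/2-1$.
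\end{proof}

\begin{lem}\label{goodprimes}
Let $p$ be good and $\nu\ge1$.

\noindent (i) If $r^2\ne4mn$, then $A_r(p^\nu)=0$ for $\nu\ge2$. The value $A_r(p)$ is $(\frac{\mathcal D}p)p^{-1/2}$ for even $e$, and $-(\frac Dp)p^{-1}$ for odd $e$.

\noindent (ii) If $r^2=4mn$ and $e$ is odd, then $A_r(p^\nu)=(\frac Dp)^\nu(1-p^{-1})$.
\end{lem}

\begin{proof}
The quantities $\beta,\gamma,r,n$ are $p$-integral, and $2,m,d_\beta,d_\gamma,\det S$ are $p$-adic units. Complete the square in $\lambda$ and diagonalize $q$ over $\Z_p$. This invertible affine substitution brings $f_r$ to the form $\sum_{i=0}^eu_ix_i^2+N$, where $\prod u_i$ is $2^em\det S$ times the square of a unit and $N=n-r^2/4m$. Note that $N$ is a unit in case (i) and zero in case (ii).

Let $c=p^\nu$, and read $p$-adic integers modulo $c$. For a unit $u$, the quadratic Gauss sum is $\sum_{y \bmod c}\ee(uy^2/c)=(\frac uc)\mathcal G$, where $\mathcal G^2=(\frac{-1}c)c$. Therefore
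$$A_r(c)=c^{-(e+3)/2}\leg{2^em\det S}{c}\,\mathcal G^{e+1}\sum_{d\,(c)^*}\leg dc^{e+1}\ee(dN/c).$$
For odd $e$, the factor in front of the sum is $(\frac Dc)/c$, and the sum is $\mu(c)$ in case (i) and $\varphi(c)$ in case (ii). For even $e$, in case (i), the sum is $(\frac Np)\mathcal G$ if $\nu=1$. It vanishes if $\nu\ge2$, because the shift $d\mapsto d+p$ multiplies it by $\ee(pN/c)\ne1$.
\end{proof}

Suppose that $r^2\neq4mn$. Since $k\ge3$ when $e$ is even, we have $|A_r(p)|p^{-s}\le p^{-2}$ at every good prime. The following series therefore converges absolutely, and its Euler product gives
\begin{equation}\label{euler}
Z_r:=\sum_{c\ge1}\frac{A_r(c)}{c^s}=
\begin{cases}
\displaystyle\frac{L_{\mathcal D}(k-1)}{\zeta(2k-2)}\prod_{\bad}\frac{\ell_p}{1-p^{2-2k}}, & e\text{ even},\\[3ex]
\displaystyle\frac1{L_D(k-1/2)}\prod_{\bad}\ell_p, & e\text{ odd}.
\end{cases}
\end{equation}

\section{The limit in weight $k\ge3$}

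In this section and the next, $n>0$ and $R=\sqrt{4mn}$. The following lemma holds for all $k\ge5/2$.

\begin{lem}\label{kernel}
For fixed $c$ we have $\lim_{X\to\infty}W_X(c)=\sum_{|r|<R}g(r)A_r(c)$. Uniformly in $c$ and $X$, we have $w_{c,X}(t)\ll(1+|t|)^{-1}$ for $|t|\le c/2$.
\end{lem}

\begin{proof}
The function $g$ is Lipschitz with compact support and $g'$ has bounded variation, so $\hat g(\xi)\ll(1+|\xi|)^{-2}$. Hence $w_{c,X}(t)\ll1$, and the Fourier series of the continuous function $\sum_{j\in\Z}g(t+jc)$ converges absolutely. Its partial sums are the $w_{c,X}(t)$. This proves the first claim, since $A_r(c)$ has period $c$ in $r$.

Summing the geometric series gives Dirichlet's formula
\begin{equation}\label{dirichlet}
w_{c,X}(t)=\int_{t-R}^{t+R}g(t-u)\,\frac{\sin(2\pi Xu/c)}{c\sin(\pi u/c)}\,du .
\end{equation}
If $2R\le|t|\le c/2$, then $|t|/2\le|u|\le3c/4$ in this integral, so $|c\sin(\pi u/c)|\gg|t|$. For $|t|<2R$ the bound $w_{c,X}(t)\ll1$ is enough.
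\end{proof}

\begin{prop}\label{large}
If $k\ge3$, then $\lim_{X\to\infty}\Sigma_X=\sum_{|r|<R}g(r)Z_r$.
\end{prop}

\begin{proof}
Lemmas \ref{allprimes} and \ref{kernel} give $W_X(c)\ll\log2c$. Since $s>1$, dominated convergence applies to $\sum_cc^{-s}W_X(c)$.
\end{proof}

\section{The limit in weight $5/2$}

Now $s=1$ and $e$ is odd. A sum over $r=\pm R$ includes only those of the two values that lie in $\Z-\langle\beta,\gamma\rangle$. Their contribution is governed by the function
$$F(\xi)=\frac1\pi\int_0^{2R}(2R-u)\sin(2\pi\xi u)\,du=\frac{4R^2}\pi\cdot\frac{y-\sin y}{y^2},\qquad y=4\pi R\xi>0.$$
Two integrations by parts give $\int_0^\infty(y-\sin y)y^{-3}dy=\frac12\int_0^\infty y^{-1}\sin y\,dy=\pi/4$. Thus
\begin{equation}\label{F}
F(\xi)\ll\min(\xi,\xi^{-1}),\qquad\int_0^\infty F(\xi)\,\frac{d\xi}\xi=R^2 .
\end{equation}

\begin{lem}\label{subtract}
As $X\to\infty$,
$$\Sigma_X-\sum_{r=\pm R}\ \sum_{c\ge1}\frac{A_r(c)}cF(X/c)\longrightarrow\sum_{|r|<R}g(r)Z_r .$$
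\end{lem}

\begin{proof}
For fixed $c$ we have $F(X/c)\to0$. By Lemma \ref{kernel}, it is therefore enough to find a summable majorant, independent of $X$, for the terms with $c\ge4R$.

Consider $r=\pm R$ first. The function $w_{c,X}$ is even, $g(R-u)=u(2R-u)$ on $[0,2R]$, and $1/\sin\theta-1/\theta$ is bounded on $(0,\pi/2]$. So \eqref{dirichlet} gives $w_{c,X}(\pm R)=F(X/c)+O(1/c)$. After the subtraction these terms are $O(c^{-2})$.

For $r\ne\pm R$, consider the Euler product of $\sum_c|A_r(c)|c^{-1/2}$. By Lemma \ref{goodprimes} the good factors are $1+p^{-3/2}$. By Lemma \ref{allprimes} each bad factor is at most a constant independent of $p$ and $r$, hence at most $p^{1/8}$ outside a fixed finite set of primes. The product of the bad primes is $O(1+r^2)$. It follows that $\sum_c|A_r(c)|c^{-1/2}\ll(1+|r|)^{1/4}$. By Lemma \ref{kernel}, the remaining terms are majorized by a constant times
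\[
\sum_{r\ne\pm R}\ \sum_{c\ge\max(1,2|r|)}\frac{|A_r(c)|}{c\,(1+|r|)}\ll\sum_{r\ne\pm R}\frac1{(1+|r|)^{3/2}}\sum_{c\ge1}\frac{|A_r(c)|}{c^{1/2}}<\infty .\qedhere
\]
\end{proof}

\begin{lem}\label{corner}
Let $r=\pm R$. Then
$$\lim_{X\to\infty}\sum_{c\ge1}\frac{A_r(c)}cF(X/c)=\frac{6R^2}{\pi^2}\prod_{\bad}\frac{\ell_p}{1+p^{-1}}$$
if $D$ is a square, and the limit is $0$ otherwise.
\end{lem}

\begin{proof}
We use the classical convolution method for mean values. Put $\chi=(\frac D\cdot)$ and write $A_r=h*\chi$ as a Dirichlet convolution, with $h$ multiplicative. At bad primes, $h(p^\nu)=A_r(p^\nu)$. At good primes, Lemma \ref{goodprimes}(ii) gives $h(p)=-\chi(p)/p$ and $h(p^\nu)=0$ for $\nu\ge2$. Hence $\sum_dh(d)/d$ converges absolutely, to $L_D(2)^{-1}\prod_{\bad}\ell_p$. With $G(y)=F(1/y)/y$ we have
$$\sum_{c\ge1}\frac{A_r(c)}cF(X/c)=\sum_{d\ge1}\frac{h(d)}d\,T(X/d),\qquad T(Y)=\frac1Y\sum_{j\ge1}\chi(j)\,G(j/Y).$$
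By \eqref{F}, the continuous function $G$ is $O(\min(1,y^{-2}))$ and has integral $R^2$ over $(0,\infty)$. In particular $T(Y)$ is bounded for $Y>0$. On each class of $j$ modulo $|D|$ it is a constant times a Riemann sum for this integral. So $T(Y)\to\kappa R^2$ as $Y\to\infty$, where $\kappa$ is the mean value of $\chi$. By dominated convergence, the limit in the lemma is
$$\kappa R^2\,L_D(2)^{-1}\prod_{\bad}\ell_p .$$
If $D$ is not a square, then $\chi$ is not principal and $\kappa=0$. If $D$ is a square, then $\kappa=\prod_{\bad}(1-p^{-1})$ and $L_D(2)=\frac{\pi^2}6\prod_{\bad}(1-p^{-2})$.
\end{proof}

\section{The coefficient formula}

We can now state and prove Williams's theorem. Recall that the bad primes, $D$, $\mathcal D$ and $L_p$ depend on $r$.

\begin{prop}\label{main}
Let $k\ge5/2$ with $2k+b^+-b^-\equiv0\bmod4$. The series $Q_{k,m,\beta}$ converges in $M_k(\rho^*)$. Let $c(n,\gamma)$ be its coefficient at $\ee(n\tau)\fe_\gamma$. Then $c(0,0)=1$, and all other coefficients with $n\le0$ vanish. For $n>0$ and even $e$,
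$$c(n,\gamma)=\delta+C\sum_{r^2<4mn}(4mn-r^2)^{k-3/2}\,\frac{L_{\mathcal D}(k-1)}{\zeta(2k-2)}\prod_{\bad}\Big[\frac{1-p^{1+e/2-k}}{1-p^{2-2k}}L_p(k+e/2-1)\Big].$$
For $n>0$ and odd $e$,
$$c(n,\gamma)=\delta+\varepsilon+C\sum_{r^2<4mn}\frac{(4mn-r^2)^{k-3/2}}{L_D(k-1/2)}\prod_{\bad}\Big[(1-p^{1+e/2-k})L_p(k+e/2-1)\Big].$$
Here $\delta=\#\{\lambda\in\Z:\ m\lambda^2=n,\ \lambda\beta\equiv\gamma\bmod\Lambda\}$. If $k=5/2$ and $D$ is a square, then
$$\varepsilon=\frac{(-1)^{(5+b^+-b^-)/4}\,24n}{\sqrt{2m|\det S|}}\sum_{r^2=4mn}\ \prod_{\bad}\Big[\frac{1-p^{(e-3)/2}}{1+p^{-1}}L_p\big((e+3)/2\big)\Big],$$
and in all other cases $\varepsilon=0$.
\end{prop}

\begin{proof}
Let $X\to\infty$ in Proposition \ref{partial}. If $n\le0$, then $g=0$ and only $\delta_X$ remains. If $n>0$, the limit of $\Sigma_X$ is given by Proposition \ref{large} for $k\ge3$, and by Lemmas \ref{subtract} and \ref{corner} for $k=5/2$. Substitute \eqref{euler} and the value of $\ell_p$ from Lemma \ref{allprimes}. For $k=5/2$, the constant in front of the sum in $\varepsilon$ is $6CR^2/\pi^2$.

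So every Fourier coefficient of the partial sums tends to the stated value. Since $M_k(\rho^*)$ is finite-dimensional, the partial sums converge in it. The terms for $\lambda$ and $-\lambda$ are equal, so the symmetric truncation is no restriction.
\end{proof}

\begin{rem}
The summary in section 8 of the April 2017 text of \cite{W1} has some misprints, which are corrected above. It omits the factor $(4mn-r^2)^{k-3/2}$ and places the factor $2$ in $\mathcal D$ instead of $D$; section 6 there has both right, and our discriminants are normalized as in \cite{W2}, with $\det S$ carrying its sign. It also omits the absolute value of $\det S$ in $\varepsilon$, and gives the nonzero value of $\delta$ as $2$, which holds only if $2\gamma\in\Lambda$. For $r^2=4mn$ our bad primes are those of \cite[Section 7]{W1}.
\end{rem}

\section{Example - a coefficient in weight $5/2$}

Take $S=(-2)$, $k=5/2$, $m=n=1$ and $\beta=\gamma=0$. Then $f_r=\lambda^2-r\lambda+1-v^2$, $C=-\pi^2/2$, $\delta=2$, and $D$ is a square. The terms of the formula are as follows.
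$$\begin{array}{c|c|c|c}
r&\text{bad primes}&\text{local factors}&\text{contribution of each }r\\ \hline
0&2&\ell_2=1&-16\\
\pm1&2,\,3&\ell_2=1,\ \ell_3=32/27&-16\\
\pm2&2&\ell_2=3/2&-12
\end{array}$$
The last row gives $\varepsilon=-24$, and $c(1,0)=2-48-24=-70$. This agrees with the example in \cite[Section 7]{W1}, where $M_{5/2}(\rho^*)$ is spanned by a form with $\fe_0$-component $1-70\,\ee(\tau)-\cdots$.

\section{Appendix - rationality and spanning}

For completeness we recall why the two other properties of $Q_{k,m,\beta}$ given in \cite{W1} hold. We claim no simplification here, and the results quoted in this appendix are not used in the proof of Proposition \ref{main}.

\emph{The coefficients are rational.} By Igusa's theorem \cite{Ig}, $L_p(z)\in\Q(p^{-z})$. Since $k+e/2$ is an integer, $\ell_p\in\Q$. The congruence on $k$ says that $\det S$ has sign $(-1)^{k+e/2}$. Put $(j,\Delta)=(k-1,\mathcal D)$ for even $e$ and $(j,\Delta)=(k-1/2,D)$ for odd $e$. For $r^2<4mn$ the sign of $\Delta$ is then $(-1)^j$, so the classical evaluation of Dirichlet $L$-values gives $L_\Delta(j)\in\pi^j\sqrt{|\Delta|}\,\Q^\times$. The number $C(4mn-r^2)^{k-3/2}$ lies in the same set, and $\zeta(2j)\in\pi^{2j}\Q^\times$. Finally, $2m|\det S|$ is a square whenever $D$ is. So every term in Proposition \ref{main} is rational.

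\emph{The span of the $Q_{k,m,\beta}$ contains every cusp form.} For some $\eta>0$, cusp forms of weight $k\ge5/2$ have coefficients $O(n^{k/2-1/4-\eta})$; see \cite{De} for integral and \cite{By} for half-integral weight. The Petersson product of a cusp form with $P_{k,m,\beta}$ is $\Gamma(k-1)(4\pi m)^{1-k}$ times its coefficient at $(m,\beta)$ \cite[Chapter 1]{Br}. Hence these series span the cusp forms, and $\|P_{k,\lambda^2m,\lambda\beta}\|\ll\lambda^{-1-2\eta}$ for $\lambda\ge1$. It follows that $Q_{k,d^2m,d\beta}\to P_{k,0,0}$ as $d\to\infty$, and M\"obius inversion gives
$$2P_{k,m,\beta}=\sum_{d\ge1}\mu(d)\big(Q_{k,d^2m,d\beta}-P_{k,0,0}\big).$$
The span is finite-dimensional and therefore closed, so it contains $P_{k,0,0}$ and every $P_{k,m,\beta}$.

\begin{thebibliography}{99}

\bibitem{AAW} N. Andersen, G. Anderson and A. Woodall, \emph{The Weil bound for generalized Kloosterman sums of half-integral weight}, arXiv:2309.08528.

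\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{The mean value of symmetric square $L$-functions}, Algebra Number Theory 12 (2018), 35--59.

\bibitem{Br} J. H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.

\bibitem{BK} J. H. Bruinier and M. Kuss, \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math. 106 (2001), 443--459.

\bibitem{By} V. A. Bykovskii, \emph{A trace formula for the scalar product of Hecke series and its applications}, J. Math. Sci. 89 (1998), 915--932.

\bibitem{CKW} R. Cowan, D. Katz and L. White, \emph{A new generating function for calculating the Igusa local zeta function}, Adv. Math. 304 (2017), 355--420.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{DW} T. Deng and D. Wu, \emph{A trace formula derivation of the functional equation for symmetric square $L$-functions}, arXiv:2606.15729.

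\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{Ig} J. Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Stud. Adv. Math. 14, 2000.

\bibitem{Sa} P. Sarnak, \emph{Comments on Robert Langlands' lecture ``Endoscopy and beyond''}, letter to R. Langlands, April 2001.

\bibitem{Sh} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. 58 (1975), 83--126.

\bibitem{Ve} A. Venkatesh, \emph{``Beyond endoscopy'' and special forms on $GL(2)$}, J. Reine Angew. Math. 577 (2004), 23--80.

\bibitem{W1} B. Williams, \emph{Poincar\'e square series for the Weil representation}, arXiv:1704.06758.

\bibitem{W2} B. Williams, \emph{Poincar\'e square series of small weight}, arXiv:1707.06582.

\bibitem{W3} B. Williams, \emph{Remarks on the theta decomposition of vector-valued Jacobi forms}, arXiv:1806.03324.

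\bibitem{Za} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
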